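\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\EX}{\mathbb E_X}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{hypothesis}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{A short proof of the limit theorems for estimated conditional
distributions in heavy tailed stochastic volatility models}
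\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kulik and Soulier found the asymptotic distribution of an estimator of the law of
future values of a stochastic volatility process given an extreme event. We give
an elementary proof of their theorem, under weak dependence and under long
memory. It uses no weak convergence of processes and no tightness criterion. The
random threshold is removed by Doob's inequality, and the effect of the volatility
is reduced to the sample mean of one fixed function. The proof needs a slower
decay of the bias and less information on Hermite ranks. We also correct three
points in the original statements and show by examples that the corrections are
needed.
\end{abstract}

\section{Introduction}

Returns on financial assets tend to have heavy tails, and their magnitudes stay
correlated over long periods. Both features are present in the stochastic
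volatility process
\[
 Y_j=\sigma(X_j)Z_j\;,\qquad j\in\mathbb Z\;.
\]
Here $\sigma$ is a positive measurable function, the $Z_j$ are i.i.d.\ and their
tail $\bar F_Z$ is regularly varying with index $-\alpha<0$. The standardized
stationary Gaussian sequence $\{X_j\}$ is independent of $\{Z_j\}$. Its
covariances $\gamma_j$ satisfy either
\begin{equation}\label{eq:weak}
 \sum_{j\ge1}|\gamma_j|<\infty
\end{equation}
or, for some $H\in(1/2,1)$ and some slowly varying function $\ell$,
\begin{equation}\label{eq:lrd}
 \gamma_n=n^{2H-2}\ell(n)\;.
\end{equation}
Like \citet{KS}, referred to as KS below, we work throughout under the relation
\begin{equation}\label{eq:breiman}
 \lim_{t\to\infty}\bar F_Y(t)/\bar F_Z(t)=\E[\sigma^\alpha(X_1)]<\infty\;,
\end{equation}
which holds if $\sigma(X_1)$ has a finite moment of order greater than $\alpha$
\citep{breiman}.

Fix integers $m>h\ge1$ and $h'\ge0$, and Borel sets $A\subset[0,\infty)^h$ and
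$B\subset\R^{h'+1}$. KS introduced the following variant of the extremogram of
\citet{DM}:
\begin{equation}\label{eq:target}
 \rho=\lim_{t\to\infty}\PP\big((Y_m,\dots,Y_{m+h'})\in B\mid(Y_1,\dots,Y_h)\in tA\big)\;.
\end{equation}
They estimate $\rho$ by a ratio of counts in which $t$ is an order statistic.
Their main result (Theorem~2 of KS) is the asymptotic normality of this ratio
under \eqref{eq:weak}. Their Theorem~4 is its counterpart under \eqref{eq:lrd}.

Since the threshold is random, KS regard the counts as processes indexed by the
threshold. They split each process into a conditional mean given $\{X_j\}$ and a
conditionally centered part, and prove a functional limit theorem for both. This
takes an extension of the Bickel--Wichura tightness criterion to random control
measures, a fourth moment inequality, a central limit theorem for $m$-dependent
arrays, and a result on intermediate quantiles from \citet{KStep}. Under long
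memory it also takes Hermite expansions that are uniform in the threshold and in
the sample size.

We keep the conditioning of KS and replace the rest by three observations.
\begin{enumerate}[(a)]
\item The conditional mean needs no tightness argument. The quantity which KS use
to bound the deterministic bias also bounds, uniformly in the threshold, the
distance from the conditional mean to a multiple of one fixed sample mean. This
is inequality \eqref{eq:key}.
\item The extreme events are nested. After symmetrization, moving the threshold
therefore amounts to running a random walk, and Doob's inequality applies. A
central limit theorem is then needed at a single deterministic threshold only.
\item One law of large numbers handles the order statistic, the denominator of the
estimator and the variance in that central limit theorem.
\end{enumerate}

The tools are classical. Removing a random index by a maximal inequality goes back
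to \citet{anscombe} and \citet{renyi}. For symmetrization see
\citet[Section~2.3]{vdVW}, and for the passage from counts to order statistics see
\citet{resnick}. The differential equation for the characteristic function is the
method of \citet{stein} and \citet{tikhomirov}, in a form close to
\citet{bolthausen}. The Gaussian covariance bound is due to \citet{gebelein} and
\citet{arcones}. Each of these steps takes a few lines and is proved below. The
only limit theorem for dependent variables that the proofs quote is the scalar
non-central limit theorem \eqref{eq:DMT}, and only
Theorem~\ref{th:lrd}(ii) uses it.

We know of no other proof of the theorems of KS in their generality.
\citet{BKS} treat conditioning on one large observation, and \citet{DK} compare
random and deterministic thresholds. Both papers use empirical process theory
under $\beta$-mixing, which follows from neither \eqref{eq:weak} nor
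\eqref{eq:lrd}. Related long memory problems are studied by \citet{BIK} for models
with leverage and by \citet{SOS} for linear processes. We do not consider the
corollaries of KS in which $B$ varies.

Section~\ref{sec:cone} contains the assumptions. Section~\ref{sec:est} states the
theorems and lists the differences from the statements printed in KS, some of
which need correction. The proofs are in Section~\ref{sec:proofs}. The Appendix
proves the Gaussian bound and computes the variance terms that KS omit when
$m<2h$.

We write $\bY_{i,j}=(Y_i,\dots,Y_j)$, and likewise for other sequences. Products,
inequalities and the map $\bs$ act on vectors coordinate by coordinate, and
$\bu^{-1}\cdot A=\{\mathbf z:\bu\cdot\mathbf z\in A\}$. The symbol $\EX$ denotes
integration over $\{Z_j\}$ with $\{X_j\}$ held fixed. The probability space is
complete, so that suprema of jointly measurable processes are measurable. Finally,
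$d=m+h'$ and $\Gamma_n(\tau)=\sum_{j=0}^n|\gamma_j|^\tau$.

\section{Regular variation on a cone}\label{sec:cone}

The next four assumptions are the parts of Assumptions 1--4 of KS that we use.

\begin{hypothesis}\label{h:cone}
There are a cone $\mathcal C\subset[0,\infty]^h\setminus\{\mathbf 0\}$, a Radon
measure $\nu$ on $\mathcal C$ and a function $g$, regularly varying at $0$ with
index $\beta>0$, such that for each $\bu\in(0,\infty)^h$ the set $\bu^{-1}\cdot A$
is relatively compact in $\mathcal C$ and
\begin{equation}\label{eq:rv}
 \lim_{t\to\infty}\frac{\PP(\bu\cdot\bZ_{1,h}\in tA)}{g(\bar F_Z(t))}=\nu(\bu^{-1}\cdot A)\;.
\end{equation}
\end{hypothesis}

KS do not specify the class of sets on which such limits hold. This is irrelevant
if $m\ge2h$. If $m<2h$, we give regular variation its usual meaning:
$\PP(\bZ_{1,h}\in t\,\cdot)/g(\bar F_Z(t))$ converges vaguely to $\nu$ on an open
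cone $\mathcal C$, and the sets $\bu^{-1}\cdot A$ have $\nu$-null boundaries. This
covers all the examples of KS and is used only in Appendix~\ref{app:overlap}; see
also Remark~\ref{rem:subseq}.

\begin{hypothesis}\label{h:pairs}
For $2\le j\le h$ and $\bu,\bv\in(0,\infty)^h$, the following limit exists:
\[
 \mathcal L_j(\bu,\bv)=\lim_{t\to\infty}
 \frac{\PP(\bu\cdot\bZ_{1,h}\in tA,\ \bv\cdot\bZ_{j,j+h-1}\in tA)}{g(\bar F_Z(t))}\;.
\]
\end{hypothesis}

\begin{hypothesis}\label{h:moment}
For $t\ge1$, the ratio in \eqref{eq:rv} is at most $M(\bu)$, where
$\E[M^2(\bs(\bX_{1,h}))]<\infty$.
\end{hypothesis}

\begin{hypothesis}\label{h:nested}
The sets $tA$ decrease as $t>0$ increases.
\end{hypothesis}

Put
\[
 L_j=\frac{\nu(\bs(\bX_{j,j+h-1})^{-1}\cdot A)}{(\E[\sigma^\alpha(X_1)])^\beta}\;,\qquad
 V_j=\ind{\bY_{j+m-1,j+d-1}\in B}\;,\qquad \pi_j=\EX[V_j]\;.
\]
We suppose that $\mu=\E[L_1]$, the constant $\mu_{\mathcal C}(A)$ of KS, is
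positive. Given $\{X_j\}$, the two vectors in \eqref{eq:target} are independent,
so dominated convergence gives $\rho=\E[L_1\pi_1]/\mu$. Hence the stationary
sequence
\[
 \Phi_j=L_j(\pi_j-\rho)
\]
is centered. It is square integrable by Assumption~\ref{h:moment}.

\section{Estimation}\label{sec:est}

Let $k=k_n$ be positive integers and let $Y_{(n:n-k)}$ be the $(k+1)$-th largest
of $Y_1,\dots,Y_n$. The estimator is
\[
 \hat\rho_n=\frac{\sum_{j=1}^n\ind{\bY_{j,j+h-1}\in Y_{(n:n-k)}A}\,V_j}
 {\sum_{j=1}^n\ind{\bY_{j,j+h-1}\in Y_{(n:n-k)}A}}\;,
\]
with $0/0=0$. Set $u_n=(1/\bar F_Y)^{\leftarrow}(n/k)$, $p_n=g(k/n)$, $N=np_n$ and,
for $s>0$,
\[
 W_j(s)=\ind{\bY_{j,j+h-1}\in u_nsA}\;,\qquad L_{n,j}(s)=\EX[W_j(s)]/p_n\;.
\]
Fix $\delta_0\in(0,1)$, as small as one likes. The bias is measured by
\begin{equation}\label{eq:vn}
 v_n=\E\Big[\sup_{|s-1|\le\delta_0}\big|L_{n,1}(s)-s^{-\alpha\beta}L_1\big|\Big]\;.
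\end{equation}
The limiting variance is
\begin{equation}\label{eq:variance}
 \varsigma^2=\rho(1-\rho)+2\sum_{j=2}^hc_j\;,
\end{equation}
where
\[
 c_j=\frac{\E\big[\mathcal L_j(\bs(\bX_{1,h}),\bs(\bX_{j,j+h-1}))(V_1-\rho)(V_j-\rho)
 \bigm|\bZ_{h+1,h+j-1}\ge\mathbf 0\big]}{\E[\nu(\bs(\bX_{1,h})^{-1}\cdot A)]}\;.
\]
If $j\le m-h$, the conditioning has no effect, and expanding the product shows
that $2c_j$ is the term
$\mathcal R_j(A,B)-2\rho\mathcal R_j(A,B,\R^{h'+1})+\rho^2\mathcal R_j(A,\R^{h'+1})$
of KS.

\begin{remark}
We have corrected misprints in three definitions of KS. In their estimator the
future window starts at $j+m$, while \eqref{eq:target} requires $j+m-1$. Their
definition of $v_n$ shows $\mu$ in place of $L_1$, but their proofs of Lemma~1 and
Claim~5 use $L_1$. In $\mathcal R_j$, the arguments $0,0$ should be $1,1$ and the
power of $\E[\sigma^\alpha(X_1)]$ should be deleted, as follows from their Claim~1.
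\end{remark}

\subsection{Weak dependence}

\begin{theorem}\label{th:weak}
Suppose that Assumptions~\ref{h:cone}--\ref{h:nested} and \eqref{eq:weak} hold,
that $\mu>0$, $k/n\to0$ and $N\to\infty$, and that $\sqrt N\,v_n\to0$. Then
\begin{equation}\label{eq:clt}
 \sqrt{N\mu}\,(\hat\rho_n-\rho)\to_d\mathcal N(0,\varsigma^2)\;.
\end{equation}
\end{theorem}

This is Theorem~2 of KS, where the faster rate $Nv_n\to0$ is assumed. There are two
other differences.

\begin{remark}
KS stop the sum in \eqref{eq:variance} at $h\wedge(m-h)$. The two formulas agree if
$m\ge2h$, in particular if $h=1$, and also if the $\mathcal L_j$ vanish. In general
the further terms are needed (Example~\ref{ex:variance}).
\end{remark}

\begin{remark}
KS define the bias by a supremum over $s\ge1$; call it $v_n^+$. Their Claim~5 uses
it for $s<1$ too, because the order statistic can fall below $u_n$. For arbitrary
$k$, the theorem is false with $v_n^+$ (Example~\ref{ex:bias}).

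If $k$ is regularly varying with index $\theta<1$, both of our theorems do hold
with $v_n^+$. Indeed, let $n'=\lfloor n/2\rfloor$, so that
$r_n=u_{n'}/u_n\to2^{(\theta-1)/\alpha}<1$. Since
$L_{n,1}(s)=(p_{n'}/p_n)L_{n',1}(s/r_n)$, we have
\[
 \E\Big[\sup_{s\ge r_n}|L_{n,1}(s)-b_ns^{-\alpha\beta}L_1|\Big]=O(v_{n'}^+)\;,
 \qquad b_n=r_n^{\alpha\beta}p_{n'}/p_n\;.
\]
Taking $s=1$ gives $b_n-1=O(v_n^++v_{n'}^+)$. Thus $v_n=O(v_n^++v_{n'}^+)$ for small
$\delta_0$, and the normalizations at $n$ and $n'$ have the same order.
\end{remark}

\subsection{Long memory}

A square integrable function $f$ of finitely many $X_i$ has \emph{Hermite rank at
least $\tau$} if $f-\E[f]$ is orthogonal to all polynomials of degree less than
$\tau$ in these variables. This always holds for $\tau=1$. Let $H_\tau$ be the
monic Hermite polynomial of degree $\tau$. By \citet{DobMaj} and \citet{taqqu}, if
\eqref{eq:lrd} holds and $2\tau(1-H)<1$, then
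\begin{equation}\label{eq:DMT}
 \gamma_n^{-\tau/2}\,\frac1n\sum_{j=1}^nH_\tau(X_j)\to_d\aleph_\tau\;,
\end{equation}
where $\aleph_\tau$ is nondegenerate, and is Gaussian if and only if $\tau=1$.

The projection $P_1$ of $\Phi_1$ on the Wiener chaos of order $\tau$ is a finite
linear combination of Wick products ${:}X_{i_1}\cdots X_{i_\tau}{:}$. Let $J$ be the
sum of its coefficients.

\begin{theorem}\label{th:lrd}
Suppose that Assumptions~\ref{h:cone}--\ref{h:nested} and \eqref{eq:lrd} hold, and
that $\mu>0$, $k/n\to0$ and $N\to\infty$. Let $\Phi_1$ have Hermite rank at least
$\tau\ge1$. Suppose that $2\tau(1-H)\ne1$ and
$(\sqrt N\wedge\gamma_n^{-\tau/2})\,v_n\to0$.
\begin{enumerate}[(i)]
\item If $N\gamma_n^\tau\to0$, then \eqref{eq:clt} holds.
\item If $N\gamma_n^\tau\to\infty$, then
$\gamma_n^{-\tau/2}(\hat\rho_n-\rho)\to_dJ\aleph_\tau/\mu$.
\end{enumerate}
If instead $2\tau(1-H)=1$, then \eqref{eq:clt} holds provided that
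$\sqrt N\,v_n\to0$ and $p_n\Gamma_n(\tau)\to0$.
\end{theorem}

\begin{remark}
This is Theorem~4 of KS. Their $\tau(A,B)$ and $\tau(A)$ are the ranks of
$L_1\pi_1$ and $L_1$, and they assume $\tau(A,B)\le\tau(A)$, so one may take
$\tau=\tau(A,B)$. Their assumption on the ranks of the functions $L_{n,1}(s)\pi_1$
is not needed. The limit in (ii) is non-Gaussian for $\tau\ge2$ unless it
vanishes, as it does for $B=\R^{h'+1}$. The case $2\tau(1-H)=1$ is set aside in
\citet{KStep} but not in the statement of KS, which fails there
(Example~\ref{ex:border}).
\end{remark}

\subsection{Examples}

These examples justify the three corrections and play no part in the proofs. In
all of them $\alpha=1$, $g(x)=x$ and $N=k$. A Pareto variable has tail $1/z$ for
$z\ge1$.

\begin{example}\label{ex:variance}
Let $\sigma\equiv1$, let $Z_1$ be Pareto, and take $h=2$, $m=3$, $h'=1$,
$A=\{\mathbf z\ge\mathbf 0:z_1+z_2>1\}$ and $B=(-\infty,2]^2$. Since
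$\PP(Z_1+Z_2>t)=2/t+2t^{-2}\log(t-1)$ for $t\ge2$, the choice
$k=\lfloor n^{1/3}\rfloor$ gives $N(v_n+v_n^+)\to0$. Here $\rho=1/4$, $\mu=2$,
$\mathcal L_2(\mathbf 1,\mathbf 1)=1$ and $\cov(V_1,V_2)=1/16$. So
$\varsigma^2=1/4$, whereas the formula of KS gives $3/16$.
\end{example}

\begin{example}\label{ex:bias}
Take $h=1$, $m=2$, $h'=0$, $A=[1,\infty)$, $B=(-\infty,2)$ and
$\sigma(x)=1+\ind{x>0}$. Let $\{X_j\}$ be $1$-dependent with $\gamma_1>0$. Put
\[
 l_1=10\;,\quad l_{i+1}=l_i^4\;,\quad\epsilon_i=l_i^{-1/3}\;,\quad a_i=\frac{3l_i^2}{4(l_i+1)}\;,
\]
and let $k=l_i$ for $l_i^2\le n<l_{i+1}^2$. Obtain $Z_1$ from a Pareto variable by
rounding the values in $(a_i/(1+\epsilon_i),a_i]$ up to $a_i$, for every $i$. For
$l_i^2\le n<l_{i+1}^2$ we have $\bar F_Y(2a_i)=(l_i+1)/l_i^2>k/n$. Hence $u_n>2a_i$,
so $v_n^+=O(\epsilon_{i+1})$ and $Nv_n^+\to0$.

Now let $n=l_i^2$. The number of $j\le n$ with $Y_j>2a_i$ is a sum of $1$-dependent
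indicators with mean $k+1$ and variance $\sim k$, so it is asymptotically normal
\citep{jansonclt}. The number with $Y_j\ge2a_i$ has mean $(k+1)(1+2\epsilon_i/3)$
and variance $O(k)$. Therefore $\PP(Y_{(n:n-k)}=2a_i)\to1/2$. The sum
$\sum_{j\le n}\ind{Y_j\ge2a_i}(V_j-\rho)$ has variance $O(k)$ and mean
\[
 \tfrac43(k+1)\epsilon_i\,\E[\ind{X_1>0}(\pi_1-\rho)]\;,\qquad\pi_1=\tfrac12\ind{X_2\le0}\;.
\]
The last expectation is nonzero, because $\rho$ lies strictly between the distinct
numbers $\E[\pi_1\mid X_1>0]$ and $\E[\pi_1\mid X_1\le0]$. So, on an event whose
probability tends to $1/2$, $\sqrt k\,|\hat\rho_n-\rho|$ has order $k^{1/6}$.
\end{example}

\begin{example}\label{ex:border}
Keep $h$, $h'$, $A$ and $B$ from Example~\ref{ex:bias}. Let $Z_1$ be Pareto,
$\sigma(x)=1+\ind{|x|>1}$, and let $\{X_j\}$ be fractional Gaussian noise with
$H=3/4$. Then $\tau=2$, and $v_n=v_n^+=0$ for large $n$. As $m\to\infty$, $J$ tends
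to $\frac14\E[\ind{|X_1|\le1}H_2(X_1)]<0$, so we can fix $m$ with $J\ne0$. For
$k=\lfloor n/\sqrt{\log n}\rfloor$ we have $N\gamma_n^2\to0$. However, by the
covariance computation in the proof of Theorem~\ref{th:lrd}, the second chaos
component of $\sqrt N\,n^{-1}\sum_{j\le n}\Phi_j$ has variance of order
$\sqrt{\log n}$, and the remainder tends to $0$. A tight sequence in a fixed chaos
is bounded in $L^2$ \citep[Chapter~6]{janson}. By \eqref{eq:expansion} below,
$\sqrt N(\hat\rho_n-\rho)$ is not tight.
\end{example}

\section{Proofs}\label{sec:proofs}

By \eqref{eq:breiman} and regular variation,
$k/n\sim\bar F_Y(u_n)\sim\E[\sigma^\alpha(X_1)]\bar F_Z(u_n)$, and $p_n\to0$.
Assumptions~\ref{h:cone} and~\ref{h:moment} and dominated convergence then give,
for each $s>0$,
\begin{equation}\label{eq:Ln}
 L_{n,1}(s)\to s^{-\alpha\beta}L_1\quad\text{pointwise and in }L^2\;.
\end{equation}
We begin with the law of large numbers.

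\begin{lemma}\label{lem:lln}
Let $r$ be fixed and let $F_{n,j}=F_n(\bX_{j,j+r-1},\bZ_{j,j+r-1})$ with
$|F_n|\le1$. Suppose that $nq_n\to\infty$ and that the variables
$\EX[|F_{n,1}|]/q_n$ are uniformly integrable. Then
\[
 \frac1{nq_n}\sum_{j=1}^n(F_{n,j}-\E[F_{n,j}])\to0\quad\text{in }L^1\;.
\]
\end{lemma}

\begin{proof}
Given $\{X_j\}$, terms at distance $r$ or more are independent. So
$\sum_j(F_{n,j}-\EX[F_{n,j}])$ has second moment at most
$2rn\E[F_{n,1}^2]=O(nq_n)$. It remains to treat the centered average of the
variables $\EX[F_{n,j}]/q_n$. Truncate them at level $K$. By uniform integrability,
the $L^1$ error is small for large $K$, uniformly in $n$. By Lemma~\ref{lem:gauss},
the average of the truncated variables has variance at most $CK^2\Gamma_n(1)/n$,
which tends to $0$ because $\gamma_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
Let $\xi_n=Y_{(n:n-k)}/u_n$ and $\zeta_j(s)=W_j(s)(V_j-\rho)$. Since $m>h$, we have
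$\EX[\zeta_j(s)]=p_nL_{n,j}(s)(\pi_j-\rho)$. Define
\begin{gather*}
 e_n(s)=\frac1N\sum_{j=1}^nW_j(s)\;,\qquad
 S_n(s)=\frac1{\sqrt N}\sum_{j=1}^n\{\zeta_j(s)-\EX[\zeta_j(s)]\}\;,\\
 D_n(s)=\frac1n\sum_{j=1}^nL_{n,j}(s)(\pi_j-\rho)\;,\qquad
 \bar\Phi_n=\frac1n\sum_{j=1}^n\Phi_j\;.
\end{gather*}
On $\{\xi_n>0\}$,
\[
 e_n(\xi_n)(\hat\rho_n-\rho)=N^{-1/2}S_n(\xi_n)+D_n(\xi_n)\;.
\]
As $|\pi_j-\rho|\le1$, the triangle inequality and stationarity give
\begin{equation}\label{eq:key}
 \E\Big[\sup_{|s-1|\le\delta_0}|D_n(s)-s^{-\alpha\beta}\bar\Phi_n|\Big]\le v_n\;.
\end{equation}
The following claims are proved below. They need no condition on $v_n$, and no
condition on the covariances other than $\gamma_n\to0$.

\begin{claim}\label{c:counts}
$\xi_n\to_P1$ and $e_n(\xi_n)\to_P\mu$.
\end{claim}
\begin{claim}\label{c:doob}
$S_n(\xi_n)-S_n(1)\to_P0$.
\end{claim}
\begin{claim}\label{c:clt}
$S_n(1)\to_d\mathcal N(0,\mu\varsigma^2)$.
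\end{claim}

The first two claims and \eqref{eq:key} yield
\begin{equation}\label{eq:expansion}
 \{\mu+o_P(1)\}(\hat\rho_n-\rho)=\frac{S_n(1)+o_P(1)}{\sqrt N}+\{1+o_P(1)\}\bar\Phi_n+O_P(v_n)\;.
\end{equation}
If $\Phi_1$ has Hermite rank at least $\tau$, Lemma~\ref{lem:gauss} gives
$N\E[\bar\Phi_n^2]\le Cp_n\Gamma_n(\tau)$. By Claim~\ref{c:clt}, the convergence
\eqref{eq:clt} therefore holds whenever
\begin{equation}\label{eq:suff}
 \sqrt N\,v_n\to0\quad\text{and}\quad p_n\Gamma_n(\tau)\to0\;.
\end{equation}
Under \eqref{eq:weak}, $\Gamma_n(1)$ is bounded, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c:counts}]
The set $A$ is bounded away from $\mathbf 0$. So, for some $a>0$,
$\mu p_n\sim\E[W_1(1)]\le h\bar F_Y(au_n)=O(k/n)$, and thus $k\to\infty$. Fix $s>0$.
The nonnegative variables $(n/k)\EX[\ind{Y_1>u_ns}]$ converge pointwise to
$s^{-\alpha}\sigma^\alpha(X_1)/\E[\sigma^\alpha(X_1)]$, and their means converge to
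$s^{-\alpha}$. By Scheff\'e's lemma they converge in $L^1$. Lemma~\ref{lem:lln}, with
$q_n=k/n$ and then with $q_n=p_n$ and \eqref{eq:Ln}, gives
\[
 \frac1k\sum_{j=1}^n\ind{Y_j>u_ns}\to_Ps^{-\alpha}\;,\qquad e_n(s)\to_Ps^{-\alpha\beta}\mu\;.
\]
The first quantity exceeds $1$ exactly when $\xi_n>s$, so $\xi_n\to_P1$. Since $e_n$
is monotone and its limit is continuous, $e_n(\xi_n)\to_P\mu$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c:doob}]
Fix $\delta\in(0,1)$. Suprema in this proof are over $|s-1|\le\delta$. Put
$f_j(s)=\zeta_j(s)-\zeta_j(1+\delta)$, and let $I$ be a residue class modulo $d$ in
$\{1,\dots,n\}$. Build $f_j'$ like $f_j$, from the same $\{X_j\}$ and an independent
copy of $\{Z_j\}$. Given $\{X_j\}$, the processes $f_j-f_j'$, $j\in I$, are
independent and symmetric. So their joint law is unchanged if we multiply them by
independent random signs $\varepsilon_j$. With Jensen's inequality, this gives
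\[
 \E\sup_s\Big|\sum_{j\in I}\{f_j(s)-\EX[f_j(s)]\}\Big|
 \le\E\sup_s\Big|\sum_{j\in I}\{f_j(s)-f_j'(s)\}\Big|
 \le2\,\E\sup_s\Big|\sum_{j\in I}\varepsilon_jf_j(s)\Big|\;.
\]
Now condition on $\{Y_j\}$. By Assumption~\ref{h:nested}, the sets
$I(s)=\{j\in I:W_j(s)>W_j(1+\delta)\}$ are nested. Order $I(1-\delta)$ so that each
of them is an initial segment. The last sum equals
$\sum_{j\in I(s)}\varepsilon_j(V_j-\rho)$, so it is a partial sum of one sequence of
$|I(1-\delta)|$ independent centered variables bounded by $1$. By Doob's $L^2$
inequality, its supremum has conditional second moment at most $4|I(1-\delta)|$.
The right side of the display is thus at most $4(\E|I(1-\delta)|)^{1/2}$, and
$\E|I(1-\delta)|\le N\,\E[L_{n,1}(1-\delta)-L_{n,1}(1+\delta)]$. Summing over the $d$
classes and using \eqref{eq:Ln}, we obtain
\[
 \limsup_{n\to\infty}\E\sup_s|S_n(s)-S_n(1+\delta)|
 \le4d\sqrt{\mu\{(1-\delta)^{-\alpha\beta}-(1+\delta)^{-\alpha\beta}\}}\;.
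\]
On the event $|\xi_n-1|\le\delta$, whose probability tends to $1$,
$|S_n(\xi_n)-S_n(1)|$ is at most twice this supremum. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c:clt}]
We omit the argument $s=1$. Let $\eta_j=N^{-1/2}(\zeta_j-\EX[\zeta_j])$, let $T_j$ be
the sum of the $\eta_i$ with $1\le i\le n$ and $|i-j|<d$, and let
$Q_n=\sum_{j=1}^n\eta_jT_j$. We first show that $Q_n\to\mu\varsigma^2$ in $L^1$. The
limit of $\E[\zeta_1\zeta_j]/p_n$ is as follows.
\begin{itemize}
\item For $j=1$ it is $\E[L_1\{\pi_1(1-\rho)^2+(1-\pi_1)\rho^2\}]=\mu\rho(1-\rho)$,
by \eqref{eq:Ln}.
\item For $2\le j\le h$ it is $\mu c_j$. If $j\le m-h$, then
$\EX[\zeta_1\zeta_j]=\EX[W_1W_j]\,\EX[(V_1-\rho)(V_j-\rho)]$, and we use
Assumptions~\ref{h:pairs} and~\ref{h:moment} and dominated convergence. The other
values of $j$, which occur only if $m<2h$, are treated in
Appendix~\ref{app:overlap}.
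\item For $j>h$ it is $0$, since
$\E|\zeta_1\zeta_j|\le p_n^2\E[L_{n,1}L_{n,j}]=O(p_n^2)$.
\end{itemize}
In the same way, $\E|\EX[\zeta_1]\EX[\zeta_j]|=O(p_n^2)$ for every $j$. Hence
$\E[Q_n]\to\mu\varsigma^2$. For $0\le l<d$, the variable $N\eta_j\eta_{j+l}$ is
bounded by $1$ and satisfies $\EX|N\eta_j\eta_{j+l}|\le2p_nL_{n,j}$. So
Lemma~\ref{lem:lln} gives $Q_n-\E[Q_n]\to0$ in $L^1$, the boundary terms being
$O(1/N)$.

Now let $\phi_n(t)=\E[\ee^{\ii tS_n}]$. Given $\{X_j\}$, the variable $\eta_j$ is
centered and independent of $S_n-T_j$, so $\E[\eta_j\ee^{\ii t(S_n-T_j)}]=0$.
Moreover $|T_j|\le2dN^{-1/2}$ and $\sum_j\E|\eta_j|=O(N^{1/2})$. Therefore
\begin{align*}
 \phi_n'(t)&=\ii\sum_{j=1}^n\E\big[\eta_j(1-\ee^{-\ii tT_j})\ee^{\ii tS_n}\big]\\
 &=-t\,\E[Q_n\ee^{\ii tS_n}]+O(t^2N^{-1/2})=-t\mu\varsigma^2\phi_n(t)+o(1)\;,
\end{align*}
uniformly for bounded $t$. So the derivative of
$\ee^{\mu\varsigma^2t^2/2}\phi_n(t)$ tends to $0$ locally uniformly, and
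$\phi_n(t)\to\ee^{-\mu\varsigma^2t^2/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lrd}]
The expansion \eqref{eq:expansion} and the criterion \eqref{eq:suff} remain valid.
The latter is the last assertion of the theorem. If $2\tau(1-H)>1$, then
$\Gamma_n(\tau)$ is bounded. If $2\tau(1-H)<1$, then $\Gamma_n(\tau)$ has the order of
$n\gamma_n^\tau$ by Karamata's theorem. In both cases the assumptions of (i) imply
\eqref{eq:suff}.

In case (ii), $n\gamma_n^\tau\to\infty$, so $2\tau(1-H)<1$. Both $N^{-1/2}$ and $v_n$
are $o(\gamma_n^{\tau/2})$. By \eqref{eq:expansion} and \eqref{eq:DMT}, it suffices
to show that the averages of the centered sequences $\Phi_j-P_j$ and
$R_j=P_j-JH_\tau(X_j)$ have variance $o(\Gamma_n(\tau)/n)$, where $P_j$ is the shift
of $P_1$. The first sequence has Hermite rank at least $\tau+1$ and
$\Gamma_n(\tau+1)=o(\Gamma_n(\tau))$, so Lemma~\ref{lem:gauss} applies. For the
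second, $H_\tau(X_1)={:}X_1^\tau{:}$, so $R_1$ is a combination of Wick products whose
coefficients add up to zero. The covariance between one such product and another
shifted by $j$ is a sum over $\tau!$ pairings of products of $\tau$ covariances
\citep[Chapter~3]{janson}. By \eqref{eq:lrd} it is $\tau!\,\gamma_j^\tau(1+o(1))$ as
$j\to\infty$. The leading terms cancel, so $\cov(R_1,R_{1+j})=o(\gamma_j^\tau)$, which
gives the required bound.
\end{proof}

\appendix
\begin{center}\Large\bf Appendix\end{center}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{A variance inequality for Gaussian sequences}

\begin{lemma}\label{lem:gauss}
Let $K\subset\mathbb Z$ be finite, and let $f_j=f((X_{i+j})_{i\in K})$ be square
integrable with Hermite rank at least $\tau$. Then
\[
 \var\Big(\frac1n\sum_{j=1}^nf_j\Big)\le C\,\frac{\Gamma_n(\tau)}n\,\var(f_0)\;,
\]
where $C$ depends on neither $f$ nor $n$.
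\end{lemma}

\begin{proof}
Let $\mathbf U$ be an orthonormal basis of the span of $(X_i)_{i\in K}$ and let
$\mathbf U'$ be its shift by $j$. Their cross-covariance matrix has norm
$r_j\le1\wedge C\max_{|i|\le D}|\gamma_{j+i}|$, where $D$ is the diameter of $K$. By
the singular value decomposition, we can change both bases so that this matrix is
diagonal with entries $\lambda_a\in[0,r_j]$. The pairs $(U_a,U_a')$ are then
independent. So the normalized products $\mathbf H_{\mathbf q}$ of Hermite
polynomials satisfy
$\E[\mathbf H_{\mathbf q}(\mathbf U)\mathbf H_{\mathbf q'}(\mathbf U')]
=\ind{\mathbf q=\mathbf q'}\prod_a\lambda_a^{q_a}$. The expansions of $f_0-\E[f_0]$
and $f_j-\E[f_j]$ contain only total degrees $\tau$ and higher. The Cauchy--Schwarz
inequality gives $|\cov(f_0,f_j)|\le r_j^\tau\var(f_0)$. Sum over $0\le j<n$.
\end{proof}

\section{The additional variance terms when \texorpdfstring{$m<2h$}{m<2h}}\label{app:overlap}

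\begin{lemma}\label{lem:overlap}
Let $m-h<j\le h$. In the notation of the proof of Claim~\ref{c:clt},
$\E[\zeta_1\zeta_j]/p_n\to\mu c_j$.
\end{lemma}

\begin{proof}
Here $W_j$ and $V_1$ share some of the $Z_i$, and we separate them by resampling.
Hold $\{X_j\}$ fixed and put $\bv=\bs(\bX_{j,j+h-1})$. Let $A_\epsilon$ be the set of
points of $A$ at distance less than $\epsilon$ from $[0,\infty)^h\setminus A$. As
$\epsilon\downarrow0$, the closures of $\bv^{-1}\cdot A_\epsilon$ are compact subsets
of $\mathcal C$ that decrease to a subset of the boundary of $\bv^{-1}\cdot A$. The
portmanteau theorem gives
\begin{equation}\label{eq:edge}
 \lim_{\epsilon\to0}\limsup_{n\to\infty}p_n^{-1}\EX[\ind{\bY_{j,j+h-1}\in u_nA_\epsilon}]=0\;.
\end{equation}

Let $\chi=\ind{\bZ_{h+1,h+j-1}\ge\mathbf 0}$. Define $W_j'$ and $\chi'$ like $W_j$ and
$\chi$, with $\bZ_{h+1,h+j-1}$ replaced by an independent copy, over which $\EX$
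also integrates. Suppose that $W_j\chi'=1$ and $W_j'\chi=0$. Since $W_j\le\chi$, the
original window lies in $u_nA$ and the resampled one in
$[0,\infty)^h\setminus u_nA$. So either the original window lies in $u_nA_\epsilon$,
or the two windows are at least $\epsilon u_n$ apart. The second event is
independent of $W_1$ and its probability tends to $0$. By \eqref{eq:edge},
\eqref{eq:Ln} and the symmetry between the two copies,
\[
 \EX\big[W_1|W_j\chi'-W_j'\chi|\big]=o(p_n)\;.
\]
The variable $U=(V_1-\rho)(V_j-\rho)$ is bounded by $1$. The product $\chi U$
involves only the $Z_i$ with $i>h$, so it is independent of $W_1W_j'$, which has the
law of $W_1W_j$. Hence
\[
 \E[\chi]\,\EX[\zeta_1\zeta_j]=\EX[W_1W_j\chi'U]=\EX[W_1W_j]\,\EX[\chi U]+o(p_n)\;.
\]
Divide by $p_n\E[\chi]$, use Assumption~\ref{h:pairs}, and integrate over $\{X_j\}$
with the domination given by Assumption~\ref{h:moment}.
\end{proof}

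\begin{remark}\label{rem:subseq}
Vague convergence serves only to identify these limits. If $\mathcal L_j\equiv0$,
the lemma is immediate from $|\zeta_1\zeta_j|\le W_1W_j$. In general, with
\eqref{eq:rv} alone, the sequences $\E[\zeta_1\zeta_j]/(\mu p_n)$ are bounded.
Section~\ref{sec:proofs} then proves \eqref{eq:clt} along every subsequence on which
they converge, with their limits in place of the $c_j$.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Anscombe(1952)]{anscombe}
F.~J. Anscombe. Large-sample theory of sequential estimation.
\emph{Proceedings of the Cambridge Philosophical Society}, 48:600--607, 1952.

\bibitem[Arcones(1994)]{arcones}
M.~A. Arcones. Limit theorems for nonlinear functionals of a stationary Gaussian
sequence of vectors. \emph{Annals of Probability}, 22:2242--2274, 1994.

\bibitem[Bilayi-Biakana et~al.(2018)]{BKS}
C.~Bilayi-Biakana, R.~Kulik and P.~Soulier. Statistical inference for heavy tailed
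series with extremal independence. arXiv:1804.10948, 2018.

\bibitem[Bilayi-Biakana et~al.(2019)]{BIK}
C.~Bilayi-Biakana, G.~Ivanoff and R.~Kulik. The tail empirical process for long
memory stochastic volatility models with leverage.
\emph{Electronic Journal of Statistics}, 13:3453--3484, 2019.

\bibitem[Bolthausen(1982)]{bolthausen}
E.~Bolthausen. On the central limit theorem for stationary mixing random fields.
\emph{Annals of Probability}, 10:1047--1050, 1982.

\bibitem[Breiman(1965)]{breiman}
L.~Breiman. On some limit theorems similar to the arc-sine law.
\emph{Theory of Probability and its Applications}, 10:323--331, 1965.

\bibitem[Davis and Mikosch(2009)]{DM}
R.~A. Davis and T.~Mikosch. The extremogram: a correlogram for extreme events.
\emph{Bernoulli}, 15:977--1009, 2009.

\bibitem[Dobrushin and Major(1979)]{DobMaj}
R.~L. Dobrushin and P.~Major. Non-central limit theorems for non-linear functionals
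of Gaussian fields. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 50:27--52, 1979.

\bibitem[Drees and Kne\v{z}evi\'c(2019)]{DK}
H.~Drees and M.~Kne\v{z}evi\'c. Peak-over-threshold estimators for spectral tail
processes: random vs deterministic thresholds. arXiv:1901.05501, 2019.

\bibitem[Gebelein(1941)]{gebelein}
H.~Gebelein. Das statistische Problem der Korrelation als Variations- und
Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung.
\emph{Z. Angew. Math. Mech.}, 21:364--379, 1941.

\bibitem[Janson(1997)]{janson}
S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem[Janson(2021)]{jansonclt}
S.~Janson. A central limit theorem for $m$-dependent variables. arXiv:2108.12263, 2021.

\bibitem[Kulik and Soulier(2011a)]{KStep}
R.~Kulik and P.~Soulier. The tail empirical process for long memory stochastic
volatility sequences. \emph{Stochastic Processes and their Applications},
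121:109--134, 2011.

\bibitem[Kulik and Soulier(2011b)]{KS}
R.~Kulik and P.~Soulier. Estimation of limiting conditional distributions for the
heavy tailed long memory stochastic volatility process. arXiv:1108.3136, August
2011. Our numbering and corrections refer to this version. We have not consulted
the journal version (\emph{Extremes}, 2013).

\bibitem[R\'enyi(1957)]{renyi}
A.~R\'enyi. On the asymptotic distribution of the sum of a random number of
independent random variables. \emph{Acta Math. Acad. Sci. Hungar.}, 8:193--199, 1957.

\bibitem[Resnick(2007)]{resnick}
S.~I. Resnick. \emph{Heavy-Tail Phenomena}. Springer, New York, 2007.

\bibitem[Scheffel et~al.(2026)]{SOS}
I.~Scheffel, M.~Oesting and G.~Stupfler. Central limit theory for serial tail
dependence estimators in heavy-tailed long memory linear time series.
arXiv:2608.10944, 2026.

\bibitem[Stein(1972)]{stein}
C.~Stein. A bound for the error in the normal approximation to the distribution of
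a sum of dependent random variables. \emph{Proceedings of the Sixth Berkeley
Symposium on Mathematical Statistics and Probability}, 2:583--602, 1972.

\bibitem[Taqqu(1979)]{taqqu}
M.~S. Taqqu. Convergence of integrated processes of arbitrary Hermite rank.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 50:53--83, 1979.

\bibitem[Tikhomirov(1980)]{tikhomirov}
A.~N. Tikhomirov. On the convergence rate in the central limit theorem for weakly
dependent random variables. \emph{Teor. Veroyatnost. i Primenen.}, 25:800--818, 1980.

\bibitem[van~der Vaart and Wellner(1996)]{vdVW}
A.~W. van~der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical
Processes}. Springer, New York, 1996.

\end{thebibliography}

\end{document}
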